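\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\def\psd{\mathrm{Psd}}
\def\R{\mathbb{R}}
\def\rx{\R[\mathbf{x}]}

\begin{document}

\title[Positivity by division with remainder]{Positivity in power series rings\\ by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cimpri\v c, Kuhlmann and Marshall (2010) on power series nonnegative between two tangent curves, and of its consequence for compact semialgebraic sets in the plane. The proof starts from the classical representation of a polynomial nonnegative on an interval and removes the denominators by Weierstrass division. The same division step settles two cases which those authors left open.
\end{abstract}
\maketitle

\section{Introduction}

Let $\rx:=\R[x_1,\dots,x_N]$. A subset of a commutative ring is a \textbf{preordering} if it contains every square and is closed under sums and products. A finite set $S\subseteq\rx$ generates a preordering $T_S$ and defines a closed set $K_S\subseteq\R^N$ by the inequalities $g\ge0$, $g\in S$. One calls $T_S$ \textbf{saturated} if it is all of $\psd(K_S)$, the set of polynomials nonnegative on $K_S$.

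Saturation forces $\dim(K_S)\le2$ \cite{S1}; for dimension one see \cite{km}, \cite{S2}. For compact sets in the plane, the basic result is due to Scheiderer \cite[Cor.~3.3]{S3}:

\begin{thm}\label{trans}
Let $S\subseteq\R[x,y]$ be a finite set of irreducible polynomials with $K_S$ compact. Suppose the curves $g=0$, $g\in S$, are non-singular at their real points, at most two of them pass through any real point, and two which do are transversal there. Then $T_S$ is saturated.
\end{thm}

Cimpri\v c, Kuhlmann and Marshall \cite{CKM} extended this to certain sets with tangent boundary curves, such as the one defined by $S=\{1+x,1-x,y,x^2-y\}$. Their result, Corollary \ref{global} below, rests on a statement about $\R[[x,y]]$, Theorem \ref{main} below. To prove the latter, they factor the given series and dispose of some factors by the corresponding theorem for a half-plane. They locate the roots of the other factors using orderings and valuations of residue fields, and finish by estimating the coefficients of the product. We know of no other proof. Later work on saturation in local rings includes \cite{S4} and \cite{F}; see also Section \ref{remarks}.

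The goal of this paper is to replace that analysis by an induction on the degree in $y$. Over the field $\R((x))$, the required representation is the classical one of a polynomial nonnegative on an interval. If its terms have no denominators, we are done. Otherwise we divide by a term with the largest denominator. Two one-line identities show that the remainder is again nonnegative, and that a representation of the remainder yields one of the original series.

Several ingredients are borrowed. The one-variable representation is that of Markov and Luk\'acs, and we obtain it by Goursat's substitution; see \cite{PR}. Working over $\R((x))$ and then removing powers of $x$ is a standard approach to sums of squares in two-dimensional local rings \cite{CDLR}, \cite{F}. Removing denominators by division with remainder recalls Cassels \cite{C}, and making a coefficient positive by adding a large constant is familiar from archimedean preorderings \cite{M}. What seems to be new is the division step at the end of Section \ref{proof}. In Section \ref{appl}, we use it again to answer a question raised in \cite{CKM}.

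\section{Saturation in dimension two}\label{sat}

The passage from polynomials to power series is made, as in \cite{CKM}, by Scheiderer's local-global criterion \cite[Cor.~3.17]{S2}:

\begin{thm}\label{lg}
Let $S\subseteq\rx$ be finite with $K_S$ compact, and let $f\in\psd(K_S)$ have finitely many zeros in $K_S$. If, at each of these zeros, $f$ belongs to the preordering generated by $S$ in the completion of $\rx$, then $f\in T_S$.
\end{thm}

Write $\R((x,y))$ for the field of fractions of $\R[[x,y]]$. Interior points, smooth boundary points and transversal corners are covered by a well-known result; see \cite[Lem.~7a]{BR}, \cite[Th.~1.6.3]{M} and \cite[Th.~3]{CKM}.

\begin{thm}\label{classical}
Let $S$ be one of the sets $\emptyset$, $\{x\}$, $\{x,y\}$. If $f\in\R[[x,y]]$ is nonnegative at every ordering of $\R((x,y))$ which makes the elements of $S$ positive, then $f$ belongs to the preordering of $\R[[x,y]]$ generated by $S$.
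\end{thm}

Points of tangency are covered by \cite[Th.~4]{CKM}:

\begin{thm}\label{main}
For each integer $n\ge1$, the statement of Theorem \ref{classical} also holds for
\begin{enumerate}
\item $S=\{y,\ x^{2n}-y\}$,
\item $S=\{x,\ y,\ x^n-y\}$.
\end{enumerate}
\end{thm}

We prove Theorem \ref{main} in Section \ref{proof}. The proof does not use Theorem \ref{classical}, which is itself recovered in Section \ref{appl}. First we derive the global result \cite[Cor.~6]{CKM}, following the deduction given there.

\begin{cor}\label{global}
Let $S=\{g_1,\dots,g_s\}\subseteq\R[x,y]$ consist of irreducible polynomials, with $K=K_S$ compact, and let $C_i$ be the curve $g_i=0$. Suppose that, near each boundary point $p$, the set $K$ has one of the following descriptions, the curves involved being distinct, passing through $p$ and non-singular there:
\begin{enumerate}
\item $g_i\ge0$;
\item $g_i\ge0$, $g_j\ge0$, where $C_i$ and $C_j$ are transversal at $p$;
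\item the region between $C_i$ and $C_j$, where these curves are tangent at $p$ and do not cross there;
\item the part satisfying $g_k\ge0$ of the region between $C_i$ and $C_j$, where these curves are tangent at $p$ and transversal to $C_k$.
\end{enumerate}
Then $T_S$ is saturated.
\end{cor}

\begin{proof}
Near any $p\in K$, the set $K$ is defined by a subset $S_p$ of $S$ which, in suitable analytic coordinates $u,v$ centered at $p$ and up to factors positive at $p$, is one of
\[
\emptyset,\quad\{u\},\quad\{u,v\},\quad\{v,u^{2n}-v\},\quad\{u,v,u^n-v\}.
\]
This needs checking only in cases (3) and (4). Take $v=g_i$, and in case (4) take $u=g_k$. Then $C_j$ is a graph $v=u^ew(u)$ with $w(0)\ne0$, and $g_j$ is a unit times $u^ew(u)-v$. Since $g_i\ge0$ on $K$, we have $w(0)>0$, and $e$ is even in case (3). Since $g_j\ge0$ on $K$, the unit is positive at $p$. Now replace $v$ by $v/w(u)$.

In particular, the interior of $K$ is dense in $K$. So a nonzero $f\in\psd(K)$ stays in $\psd(K)$ when a square factor or a factor $g_i$ is removed. To prove $f\in T_S$, we may therefore take $f$ square-free and prime to each $g_i$. Its zeros in $K$ are then finite in number: those in the interior are singular points of $f=0$, and the others lie on some $C_i$.

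Let $p$ be such a zero. For some real $\varepsilon>0$, the inequalities $g\ge0$ ($g\in S_p$) and $\varepsilon-\|(x,y)-p\|^2\ge0$ imply $f\ge0$. By Tarski's transfer principle, this implication holds over every real closed field. As $\varepsilon-\|(x,y)-p\|^2$ is a square in the completion $\R[[u,v]]$, it follows that $f\ge0$ at every ordering of $\R((u,v))$ making $S_p$ positive. Factors positive at $p$ are also squares there. So, by Theorem \ref{classical} or \ref{main}, $f$ is in the preordering of $\R[[u,v]]$ generated by $S_p$, and Theorem \ref{lg} gives $f\in T_S$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Put $F=\R((x))$. We use four textbook facts.

\begin{enumerate}
\item[(a)] A real power series with positive constant term is the square of a unit.

\item[(b)] (Weierstrass \cite[Ch.~VII, \S1]{ZS}.) Let $\tau\in\R[[x,y]]$, and suppose $\tau(0,y)$ is nonzero of order $e$. Then every $f\in\R[[x,y]]$ can be written as $a\tau+r$, with $a\in\R[[x,y]]$ and with $r\in\R[[x]][y]$ zero or of degree less than $e$. Also, $\tau$ is a unit times a monic polynomial in $y$ congruent to $y^e$ modulo $x$.

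\item[(c)] (Puiseux.) Every finite extension of $F$ has the form $\R((\xi))$ or $\mathbb{C}((\xi))$, where some power of $\xi$ is $\pm x$. By (a), $\R((\xi))$ has the four square classes $\pm1,\pm\xi$. It has two orderings, one for each sign of $\xi$.

\item[(d)] If $h\in F[t]$ is nonnegative on both real closures of $F$, then $h$ is a sum of squares in $F[t]$.
\end{enumerate}

Fact (d) is proved just as over $\R$. We may take $h$ square-free, so that it has no root in either real closure. For each monic irreducible factor $p$, the field $F[t]/(p)$ then contains $\sqrt{-1}$, by (c), so $p$ splits as $(p_1+\sqrt{-1}\,p_2)(p_1-\sqrt{-1}\,p_2)=p_1^2+p_2^2$. The leading coefficient of $h$ is positive at both orderings, hence a square.

\medskip

We now prove assertion (1). Put $z=x^{2n}-y$. Let $T$ be the preordering of $\R[[x,y]]$ generated by $y$ and $z$. Let $P\supseteq T$ be the preordering of all series which are nonnegative at every ordering of $\R((x,y))$ with $y,z>0$. We must show that each nonzero $f\in P$ lies in $T$. By (a) and (b), $f$ is the square of a unit times an element of $\R[[x]][y]$. So we may assume $f\in\R[[x]][y]$, and we argue by induction on its degree $d$ in $y$.

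\medskip

\noindent\textbf{Claim 1.} \emph{If $R$ is a real closure of $F$ and $c\in R$ satisfies $0\le c\le x^{2n}$, then $f(c)\ge0$.}

\smallskip

By continuity, we may suppose $0<c<x^{2n}$. Write $F(c)=\R((\xi))$. Being infinitesimal, $c$ lies in $\xi\R[[\xi]]$, so
\[
\R[[x,y]]\subseteq\R[[\xi,y-c]]\subseteq R((y-c)).
\]
Order the last field by the sign of the lowest coefficient. Then $y,z>0$, so $f\ge0$, and so its constant term $f(c)$ is nonnegative.

\medskip

\noindent\textbf{Claim 2.} \emph{There is a representation}
\begin{equation}\label{rep}
f=\sum_k q_k^2\,y^{i_k}z^{j_k},\qquad q_k\in F[y],\quad i_k,j_k\ge0,
\end{equation}
\emph{in which every term has degree at most $d$ in $y$.}

\smallskip

Since $(y+z)/x^{2n}=1$, we can write $f=H(y,z)$, where $H$ is a form of degree $d$ over $F$. By Claim 1, the polynomial
\[
H(t^2,1)=\Bigl(\frac{1+t^2}{x^{2n}}\Bigr)^{d}f\Bigl(\frac{x^{2n}t^2}{1+t^2}\Bigr)
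\]
is nonnegative on both real closures. By (d), it is a sum of squares $(w_0(t^2)+tw_1(t^2))^2$. Each has degree at most $2d$, because leading terms cannot cancel. Taking even parts, we see that $H(s,1)$ is a sum of terms $s^iw(s)^2$ with $i+2e\le d$, where $e=\deg w$. Hence $f=z^dH(y/z,1)$ is the sum of the terms $(z^ew(y/z))^2y^iz^{d-i-2e}$.

\medskip

\noindent\textbf{The division step.} Let $m\ge0$ be least such that all $x^mq_k$ lie in $\R[[x]][y]$. If $m=0$, then $f\in T$. Otherwise some $x^mq_k$ is not divisible by $x$. Put $\tau=(x^mq_k)^2y^{i_k}z^{j_k}$ for this $k$. Multiplying (\ref{rep}) by $x^{2m}$ gives
\[
x^{2m}f=\tau+\sigma,\qquad\tau,\sigma\in T.
\]
The polynomial $\tau(0,y)$ is nonzero of degree at most $d$. So by (b), $f=a\tau+r$, where $r\in\R[[x]][y]$ is zero or of degree less than $d$. Choose a real number $C>|a(0,0)|$. Then
\begin{align}
r&=(1-Cx^{2m})f+(C-a)\tau+C\sigma,\label{down}\\
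(1+Cx^{2m})f&=r+(C+a)\tau+C\sigma,\label{up}
\end{align}
and $1\pm Cx^{2m}$ and $C\pm a$ are squares of units, by (a). Equation (\ref{down}) shows that $r\in P$, so $r\in T$ by induction (or because $r=0$). Equation (\ref{up}) now shows that $f\in T$. This proves assertion (1).

\medskip

Assertion (2) follows as in \cite{CKM}, by putting $x=\xi^2$. Restricting orderings, we see that $f$ satisfies the hypothesis of assertion (1) in $\R[[\xi,y]]$. So $f$ is a sum of terms $(q+\xi q')^2y^i(x^n-y)^j$ with $q,q'\in\R[[x,y]]$. Taking the part even in $\xi$ replaces $(q+\xi q')^2$ by $q^2+xq'^2$. \qed

\section{Application to generators of order one}\label{appl}

In \cite[Sect.~5]{CKM} it is left open whether the preorderings of $\R[[x,y]]$ generated by
\[
\{y,\ y-x^n,\ x^m-y\}\quad\text{and}\quad\{y,\ y-x^n,\ x^m-y,\ x^m(1+b)-y\}
\]
are saturated, that is, are intersections of orderings of this ring. Here $n>m\ge2$, $n$ is odd, $m$ is even, and $b\in x\R[[x]]$. The next theorem, applied with $c=x^m/2$, shows that both are.

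\begin{thm}\label{general}
Let $\ell_i=\pm(y-a_i)$, with $a_i\in x\R[[x]]$, for $i=1,\dots,s$. Suppose that, for both real closures $R$ of $F$, the interval
\[
I_R=\{c\in R\mid\ell_1(c)>0,\dots,\ell_s(c)>0\}
\]
is nonempty. Then the statement of Theorem \ref{classical} holds for $S=\{\ell_1,\dots,\ell_s\}$.
\end{thm}

\begin{proof}
Let $f\ne0$ satisfy the hypothesis. Up to the square of a unit, $f=\pm x^kw$, with $w\in\R[[x]][y]$ monic and $w\equiv y^d\pmod x$. We use induction on $d$, noting that this normalization does not raise the degree of a polynomial. Let $Q$ be the set of nonzero $h\in F[y]$ which are sums of terms $q^2\ell_1^{e_1}\cdots\ell_s^{e_s}$, $q\in F[y]$, of degree at most $\deg h$. It is closed under products. No $\ell_i$ is divisible by $x$, so the division step applies unchanged once we know that $f\in Q$.

The proof of Claim 1 gives $f(c)\ge0$ for every infinitesimal $c\in I_R$, and there are infinitely many such $c$. So if $f=\kappa h$ with $\kappa\in F$ and $h\in Q$, then $\kappa$ is positive at both orderings, hence a square, and $f\in Q$. It is thus enough to show that each monic irreducible $p\in F[y]$ of odd multiplicity in $f$ has a scalar multiple in $Q$.

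Let $L=F(\alpha)$, where $p(\alpha)=0$. If $\sqrt{-1}\in L$, then $p$ is a sum of two squares, as in (d). If some $\ell_i(\alpha)=0$, then $p=\pm\ell_i$. So assume that $L=\R((\xi))$ and all $\ell_i(\alpha)\ne0$. No ordering of $L$ makes all $\ell_i(\alpha)$ positive, because $f$ changes sign at $\alpha$, which is infinitesimal as a root of $w$. Put $\ell_0=1$. The square classes of $\ell_0(\alpha),\dots,\ell_s(\alpha)$ are then contained neither in $\{1,\xi\}$ nor in $\{1,-\xi\}$, so two of them are opposite:
\[
\ell_i(\alpha)+\gamma^2\ell_j(\alpha)=0,\qquad\gamma\in L.
\]
The polynomial $\ell_i+\gamma^2\ell_j$ is nonzero, being positive on $I_R$ for a real closure $R\supseteq L$. Hence it equals $\lambda(y-\alpha)$ with $0\ne\lambda\in L$.

Let $\varphi$ run through the $F$-embeddings of $L$ in an algebraic closure. Then
\[
\prod_\varphi\bigl(u\pm\sqrt{-1}\,\varphi(\gamma)v\bigr)=G_0(u,v)\pm\sqrt{-1}\,G_1(u,v),
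\]
where $G_0$ and $G_1$ are forms of degree $\deg p$ over $F$, respectively even and odd in $v$. So each is a monomial times a form in $u^2,v^2$. Substituting $u^2=\ell_i$ and $v^2=\ell_j$ in $\prod_\varphi(u^2+\varphi(\gamma)^2v^2)=G_0^2+G_1^2$ shows that $\mathrm{N}_{L/F}(\lambda)\,p\in Q$.
\end{proof}

Taking $s=0$ and $s=1$ gives the first two cases of Theorem \ref{classical}, after exchanging $x$ and $y$. The third is Theorem \ref{main}(2) for $n=1$, in the coordinates $x-y$ and $y$.

\section{Concluding Remarks}\label{remarks}

1. Here is the division step for $n=2$ and $f=x^2-xy$. We have $x^2f=z+(1-x^3)y$. Dividing by $\tau=z$ gives $f=xz+(x^2-x^5)$. The quotient $x$ takes both signs, but (\ref{up}) with $C=1$ corrects this:
\[
(1+x^2)f=x^2(1-x^3)+(1+x)z+(1-x^3)y.
\]

2. The degree bound in Claim 2 is essential. For odd $n\ge3$, the identity $x^{n-1}\cdot x=y+(x^n-y)$ represents $x$ over $F$, but by terms of too high a degree. And indeed $x$ is not in the preordering generated by $y$ and $x^n-y$ \cite[Rem.~5]{CKM}.

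3. A common way to prove saturation is to adjoin square roots of the generators and quote a theorem that nonnegative elements of the larger ring are sums of squares; see \cite{F}, \cite{S4}. This does not give Theorem \ref{main}(1) for $n\ge2$. The larger ring is $\R[[x,u,v]]/(u^2+v^2-x^{2n})$, in which $x^2-u$ is nonnegative at every ordering but, having order one, is not a sum of squares.

\end{document}
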